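\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{tikz}

\newcommand{\opt}{\textsl{opt}}
\newcommand{\cost}{\textup{cost}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}{Definition}

\begin{document}

\title{The Matching Augmentation Problem:\\
A Short Proof of the $\frac74$ Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Cheriyan, Dippel,
Grandoni, Khan and Narayan that the matching augmentation problem (MAP) has a
$\frac74$-approximation algorithm. MAP asks for a cheapest 2-edge connected
spanning subgraph of a multi-graph in which the edges of a given matching are
free and all other edges cost one.

Our algorithm grows a path greedily, contracts a cycle at the end of the path,
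and repeats. The analysis counts edges in pairwise disjoint cuts. The only
pre-processing is to split the graph at its cut nodes, and neither the
algorithm nor the proof uses 2-edge covers, matching theory or linear
programming.

\medskip\noindent
{\bf Keywords}: 2-edge connected graph, approximation algorithms,
cycle contraction, matching augmentation problem, network design,
path rotation.
\end{abstract}

\section{Introduction}\label{s:intro}

Designing a cheap network that survives the loss of any one link amounts to
finding a 2-edge connected spanning subgraph (2-ECSS) of minimum cost. For
arbitrary non-negative costs, an approximation guarantee of~2 is classical
\cite{KV94,J01}. When all costs are one, depth-first search already achieves
$\frac32$ \cite{KV94}.

The \emph{matching augmentation problem} (MAP) lies between these two cases.
An instance is a loop-free 2-edge connected multi-graph $G$ together with a
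matching $M$ of $G$, not necessarily perfect. The edges of $M$ cost zero, the
other edges cost one, and we seek a 2-ECSS of minimum cost; this minimum is
denoted by $\opt$. Cheriyan, Dippel, Grandoni, Khan and Narayan obtained the
first guarantee below~2 for MAP. We give a new proof of their result.

\begin{theorem}[\cite{CDGKN20}]\label{thm:main}
There is a deterministic polynomial-time algorithm that, for every instance of
MAP, finds a 2-ECSS of cost at most $\frac74\opt$.
\end{theorem}

\subsection{Previous literature on MAP}

The proof in \cite{CDGKN20} removes four kinds of obstruction from the input,
computes a min-cost 2-edge cover, covers its bridges by means of a credit
scheme, and then glues the pieces together. Refinements of this plan give the
guarantees $\frac53$ \cite{CCDZ23} and $\frac{13}8$ \cite{GHM23}.

Bamas, Drygala and Svensson \cite{BDS22} found a much simpler algorithm: a
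depth-first search guided by an extreme point of the cut LP. They proved a
guarantee slightly below~2. Alimi and M\"omke \cite{AM26a} sharpened it to
$\frac{59}{33}$, which is still larger than $\frac74$.

The best guarantee that we know of is $\frac32$, relative to the cut LP, also
by Alimi and M\"omke \cite{AM26b}. Their proof uses the Gallai--Edmonds
decomposition to prepare two factor-critical auxiliary graphs, selects ears
through matchings in these graphs, and ends with a repair step. We do not
compete with their ratio. Our aim is a proof of Theorem~\ref{thm:main} that
takes about two pages from first principles.

\subsection{Our method for MAP}

Let $n=|V(G)|$. Suppose that we shrink $G$ to one node by contracting $q$
cycles that together contain $M$. These cycles form a 2-ECSS of cost
$(n-|M|)+(q-1)$. Both $n-|M|$ and $|M|$ are at most $\opt$, so we need
$q-1\le\frac34\opt$. Put two tokens on each cost-one edge of an optimal
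solution and one token on each edge of $M$. There are at most $3\,\opt$ tokens.
We choose the cycles so that every contraction, except possibly the last,
deletes edges that carry at least four tokens in total.

The closest earlier argument is that of Khuller and Vishkin \cite{KV94} for
$M=\emptyset$. From it we take the idea of closing a cycle with the edge that
reaches farthest back, so that each cycle can be charged to a cut of its own.
Building a solution by contracting cycles is familiar from Khuller,
Raghavachari and Young \cite{KRY95}, and our contractions preserve the matching
for the same reason as Edmonds' shrinking of blossoms \cite{E65}. As in
\cite{BDS22}, our search follows an edge of $M$ whenever it can, and we use the
lower bound $n-|M|$. Disjoint cuts that lose one unit for a matching edge, and
cuts around both ends of a matching edge, also appear in \cite{AM26a}.

What we add is the following observation. If the cycle found by the search may
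be short of tokens, then one rotation of the path, in the sense of P\'osa
\cite{P76}, either lets the search continue or exposes a cut that avoids $M$.

We compare our solution with $\opt$ directly. Thus we neither use nor reprove
the intermediate bound of \cite{CDGKN20} in terms of 2-edge covers of
``well-structured'' instances.

Section~\ref{s:prelims} fixes notation, and Section~\ref{s:algo} states the
algorithm. Section~\ref{s:pre} disposes of cut nodes, and
Section~\ref{s:contract} has the analysis. Section~\ref{s:examples}, which is
not needed for the proof, shows that the analysis is tight.

\section{Preliminaries}\label{s:prelims}

Graphs have no loops, but they may have parallel edges; two parallel edges form
a cycle. For a path $v_1,\dots,v_t$, we write $v_jv_{j+1}$ for the particular
edge that the path uses. A \emph{cut} is the set $\delta(S)$ of edges with
exactly one end in $S$, where $S$ is a nonempty proper subset of the nodes. A
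graph is \emph{2-edge connected} (2EC) if it has at least two nodes and each cut
has at least two edges. A \emph{cut node} is a node whose deletion disconnects
the graph. We identify a spanning subgraph with its edge set.

As in \cite{CDGKN20}, the edges of $M$ are \emph{zero-edges} and the others are
\emph{unit-edges}. The two ends of a zero-edge are \emph{mates} of each other.

\begin{fact}\label{fact:lb}
$|M|\le n-|M|\le\opt$.
\end{fact}
\begin{proof}
A matching has at most $n/2$ edges. A 2-ECSS has minimum degree at least two,
so it has at least $n$ edges, of which at most $|M|$ are zero-edges.
\end{proof}

To \emph{contract} a cycle $C$ of $G$, we delete \emph{all} edges with both
ends in $V(C)$ and merge $V(C)$ into one new node. The other edges keep their
identities and costs. The result is denoted by $G/C$.

\begin{fact}\label{fact:contract}
Every cut of $G/C$ is a cut of $G$. If an edge set $F$ has at least two edges
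in every cut of $G/C$, then $F\cup E(C)$ has at least two edges in every cut
of~$G$.
\end{fact}
\begin{proof}
The cuts of $G/C$ are the cuts of $G$ that do not split $V(C)$. A cut that
splits $V(C)$ contains at least two edges of $C$.
\end{proof}

\section{Outline of the algorithm}\label{s:algo}

The algorithm works on a \emph{current graph} $G'$ with a distinguished node,
the \emph{root}. As long as $G'$ has at least two nodes, it is an instance of
MAP (see Lemma~\ref{lem:valid}).

\begin{defn}
A \emph{search path} is a path $P=v_1,\dots,v_t$ of $G'$ that starts at the
root and contains every zero-edge incident to one of its nodes. It is
\emph{stuck} if all neighbors of $v_t$ lie on $P$.
\end{defn}

Let $P$ be stuck. Since $G'$ is 2EC, we have $t\ge2$, and some edge incident to
$v_t$ is not in $P$. Choose such an edge $v_tv_i$ with $i$ as small as
possible. We call it the \emph{closing edge} of $P$, and we call
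$C(P)=v_i,\dots,v_t,v_i$ the \emph{end cycle} of $P$. By the choice of $i$,
\begin{equation}\label{eq:nbrs}
\text{$C(P)$ contains the last node of $P$ and all neighbors of that node.}
\tag{$*$}
\end{equation}

\noindent
\fbox{\begin{minipage}{0.975\textwidth}
\textbf{Algorithm (for an instance $G$ with no cut nodes)}:

\smallskip
Set $G':=G$ and $H:=\emptyset$, and pick any node as the root. While $G'$ has
at least two nodes, perform an \emph{iteration} consisting of the following
steps. At the end, output $H$.
\begin{itemize}
\item[(1)] \emph{Start.} Let $P$ consist of the root, followed by its zero-edge
and mate if it has one.

\item[(2)] \emph{Extend.} While the last node of $P$ has a neighbor $x$ outside
$P$, append $x$, followed by its zero-edge and mate if it has one.

\item[(3)] \emph{Rotate.} Let $P=v_1,\dots,v_t$ have closing edge $v_tv_i$. If
$i\le t-2$, and $v_{t-1}v_t$ is a zero-edge, and $C(P)$ has no other zero-edge,
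then exchange $v_iv_{i+1}$ for the closing edge:
\[
P:=v_1,\dots,v_i,\;v_t,v_{t-1},\dots,v_{i+1}.
\]
If $P$ is no longer stuck, go back to (2); otherwise, go on to (4).

\item[(4)] \emph{Contract.} Add the edges of $C(P)$ to $H$, and set
$G':=G'/C(P)$. If the root was on this cycle, then the new node becomes the
root.
\end{itemize}
\end{minipage}}
\medskip

\begin{theorem}\label{thm:key}
For an instance of MAP with no cut nodes, the algorithm runs in polynomial time
and outputs a 2-ECSS $H$ with
\[
\cost(H)\;\le\;(n-|M|)+\tfrac12\opt+\tfrac14|M|.
\]
\end{theorem}

By Fact~\ref{fact:lb}, the right-hand side is at most $\frac74\opt$. Hence,
Theorem~\ref{thm:main} follows from Theorem~\ref{thm:key} and
Proposition~\ref{propo:blocks} below, by running the algorithm on each block of
the input.

\section{Pre-processing}\label{s:pre}

A \emph{block} is a maximal connected subgraph that has no cut node of its own.
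The blocks partition the edge set and can be found in linear time. The
following reduction is standard, and it is also one of the reductions used in
\cite{CDGKN20}.

\begin{proposition}\label{propo:blocks}
The blocks $G_1,\dots,G_k$ of an instance $G$ of MAP are instances of MAP, and
$\sum_j\opt(G_j)\le\opt(G)$. If $H_j$ is a 2-ECSS of $G_j$ for each $j$, then
$\bigcup_jH_j$ is a 2-ECSS of $G$.
\end{proposition}
\begin{proof}
Since $G$ is connected and $G_j$ is maximal, each connected component of
$G-E(G_j)$ has exactly one node of $G_j$. Hence every cut of $G_j$ is a cut of
$G$. So every 2-ECSS of $G$, including $G$ itself, restricts to a 2-ECSS of
each block; this proves the first statement. Every cut of $G$ splits some block
$G_j$, so it contains at least two edges of $H_j$.
\end{proof}

\section{Cycle contraction}\label{s:contract}

Throughout this section, the input $G$ has no cut nodes.

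\subsection{Invariants}

\begin{lemma}\label{lem:valid}
Suppose that $G'$ is an instance of MAP at the start of an iteration. Then the
iteration reaches step~(4) in polynomial time, with a stuck search path
$P=v_1,\dots,v_t$. Let $C=v_i,\dots,v_t,v_i$ be its end cycle. Every zero-edge
with an end in $C$ is an edge of $C$, except possibly $v_{i-1}v_i$ when
$i\ge2$. Moreover, $G'/C$ is either a single node or an instance of MAP.
\end{lemma}
\begin{proof}
Step~(1) gives a search path. If a node is outside a search path then so is its
mate; hence $P$ remains a search path in step~(2). A rotation preserves the
node set and the first node, and it drops only the unit-edge $v_iv_{i+1}$;
hence $P$ remains a search path in step~(3). Each return to step~(2) makes $P$
longer, so there are fewer than $n$ returns.

A zero-edge with an end in $C$ belongs to $P$, so it is either an edge of $C$
or the edge $v_{i-1}v_i$. Thus the new node of $G'/C$ meets at most one
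zero-edge, and the zero-edges still form a matching. By
Fact~\ref{fact:contract}, $G'/C$ is 2EC unless it is a single node.
\end{proof}

The next lemma is the only place where we use the root and the absence of cut
nodes.

\begin{lemma}\label{lem:neighbor}
Suppose that the current graph $G'$ has at least three nodes. If a node $v$
other than the root has a mate $u$, then $v$ has a neighbor other than $u$.
\end{lemma}
\begin{proof}
If $u$ is an original node of $G$, then $G-u$ is connected. Hence $G'-u$ is
connected, and it has at least two nodes, so $v$ has a neighbor in it.

Otherwise, $u$ was created by contracting the end cycle $v_i,\dots,v_t,v_i$ of
an earlier search path $v_1,\dots,v_t$. The zero-edge $uv$ had exactly one end
on that cycle, so by Lemma~\ref{lem:valid} it was the edge $v_{i-1}v_i$. The
contractions since then have not involved $u$, so they turn the path
$v_1,\dots,v_{i-1}$ into a walk in $G'-u$ from the root to $v$. As $v$ is not
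the root, it has a neighbor on this walk.
\end{proof}

\subsection{Charging lemma and analysis}

Fix an optimal 2-ECSS $F$ of $G$. By Fact~\ref{fact:contract}, every cut of
every current graph is a cut of $G$, so it contains at least two edges of $F$.

\begin{lemma}\label{lem:charge}
Consider an iteration that starts with at least three nodes. Let $C$ be the
cycle that it contracts, and let $D$ be the set of edges of $G'$ with both ends
in $C$. Then
\[
2\,\cost(F\cap D)+|M\cap D|\;\ge\;4.
\]
\end{lemma}
\begin{proof}
If $D$ contains a cut of $G'$ that has no zero-edge, then
$\cost(F\cap D)\ge2$ and we are done. Let $P=v_1,\dots,v_t$ be the path at the
start of the last execution of step~(3) in this iteration, and let $v_tv_i$ be
its closing edge.

\begin{description}
\item[Case 1: $v_t$ has no mate.]
There is no rotation, so $C=C(P)$. The cut $\delta(\{v_t\})$ has no zero-edge,
and it is contained in $D$ by \eqref{eq:nbrs}.

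\item[Case 2: $v_t$ has a mate, and $C(P)$ has at least two zero-edges.]
Again $C=C(P)$ and $\delta(\{v_t\})\subseteq D$. This cut has only one
zero-edge, so $\cost(F\cap D)\ge1$. Also, $|M\cap D|\ge2$.

\item[Case 3: $v_t$ has a mate, and $C(P)$ has at most one zero-edge.]
The zero-edge at $v_t$ belongs to $P$, so it is $v_{t-1}v_t$, and it is the
only zero-edge of $C(P)$. By Lemma~\ref{lem:neighbor}, $v_t$ has a neighbor
other than $v_{t-1}$, so $i\le t-2$. Thus step~(3) rotates $P$ into a path $P'$
with last node $v_{i+1}$. There is no return to step~(2), so $P'$ is stuck and
$C=C(P')$; see Figure~\ref{f:rotate}.

By \eqref{eq:nbrs} for $P'$, the cycle $C$ contains all neighbors of $v_{i+1}$.
In particular, it contains $v_i$, and therefore all later nodes of $P'$; that
is, it contains all nodes of $C(P)$. By \eqref{eq:nbrs} for $P$, it also
contains all neighbors of $v_t$. Hence every edge incident to $v_{i+1}$ or
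$v_t$ is in $D$.

If $i+1=t-1$, then let $S=\{v_{t-1},v_t\}$; these two nodes are mates.
Otherwise, let $S=\{v_{i+1}\}$; both edges of $P$ at this node are unit-edges,
so it has no mate. Either way $v_i\notin S$, and $\delta(S)$ is a cut contained
in $D$ that has no zero-edge.\qedhere
\end{description}
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=0pt,minimum size=0.15cm}]
\node[dot,label=below:{$v_1$}]     (a) at (0,0)   {};
\node[dot,label=below:{$v_j$}]     (b) at (2,0)   {};
\node[dot,label=below:{$v_i$}]     (c) at (4,0)   {};
\node[dot,label=below:{$v_{i+1}$}] (d) at (5.5,0) {};
\node[dot,label=below:{$v_{t-1}$}] (e) at (7.5,0) {};
\node[dot,label=below:{$v_t$}]     (f) at (9,0)   {};
\draw[dotted] (a) -- (b);
\draw[very thick,dotted] (b) -- (c);
\draw (c) -- (d);
\draw[very thick,dotted] (d) -- (e);
\draw[very thick,dashed] (e) -- (f);
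\draw[very thick] (c) to[bend left=40] (f);
\draw[very thick] (b) to[bend left=45] (d);
\end{tikzpicture}
\caption{Case~3. The closing edges of $P$ and $P'$ are $v_tv_i$ and
$v_{i+1}v_j$, and the cycle $C$ is drawn thick. The dashed line is a zero-edge,
and dotted lines are subpaths, possibly of length zero.}
\label{f:rotate}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Each iteration reduces the number of nodes, so by Lemma~\ref{lem:valid} the
algorithm ends in polynomial time with a single node. Let $C_1,\dots,C_q$ be
the contracted cycles, and let $D_j$ be the set of edges deleted when $C_j$ is
contracted. The sets $D_1,\dots,D_q$ partition $E(G)$. A single node has no
cuts, so applying Fact~\ref{fact:contract} to $C_q,\dots,C_1$ in turn shows
that $H$ is a 2-ECSS of $G$.

Contracting $C_j$ reduces the number of nodes by $|E(C_j)|-1$, so $|H|=n-1+q$.
By Lemma~\ref{lem:valid}, every zero-edge of $D_j$ is an edge of $C_j$, so
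$M\subseteq H$. Therefore
\[
\cost(H)=(n-|M|)+(q-1).
\]
Each of the first $q-1$ iterations starts with at least three nodes. Summing
Lemma~\ref{lem:charge} over them gives $4(q-1)\le2\,\opt+|M|$, and the theorem
follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Remark}:
Fact~\ref{fact:lb}, Proposition~\ref{propo:blocks} and Lemma~\ref{lem:charge}
use only two properties of an optimal solution: it takes each edge at most
once, and it crosses each cut at least twice. They apply in the same way to any
$x\in[0,1]^{E(G)}$ with $x(\delta(S))\ge2$ for all cuts. So the output also
costs at most $\frac74$ times the optimum of the cut LP.

\section{Examples showing lower bounds}\label{s:examples}

Both examples have a Hamiltonian cycle that contains $M$. Hence they have no
cut nodes, and $\opt=n-|M|$ by Fact~\ref{fact:lb}. We write $r$ for the root
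throughout the run of the algorithm.

\subsection{The algorithm without rotations}

Take a path $a_1,b_1,\dots,a_k,b_k$ whose zero-edges are the edges $a_jb_j$,
and join $r$ to all its nodes by unit-edges. Then $\opt=k+1$. If step~(3) is
omitted, iteration $j$ may get stuck at the path $r,b_j,a_j$ and contract a
triangle of cost two. The total cost is $2k$, so rotations are needed for any
guarantee below~2.

\subsection{The algorithm with rotations}

\begin{proposition}
For every $k\ge1$, there is an instance with $\opt=4k+1$ on which the algorithm
may output a solution of cost $7k$.
\end{proposition}
\begin{proof}
Take $r$ and $2k$ disjoint 4-cycles $a_j,b_j,c_j,d_j,a_j$ with zero-edges
$a_jb_j$ and $c_jd_j$. Add the unit-edges $ra_j$ for all $j$, the unit-edges
$c_jb_{j+1}$ for $j<2k$, and the unit-edges $rb_1$ and $c_{2k}r$. The
Hamiltonian cycle $r,b_1,a_1,d_1,c_1,b_2,\dots,c_{2k},r$ contains $M$ and has
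cost $4k+1$.

For $j=1,\dots,2k$, the algorithm may get stuck at $r,a_j,b_j,c_j,d_j$ and
contract the $j$th 4-cycle to a node $x_j$, at cost two. What remains is the
path $x_1,\dots,x_{2k}$, with $r$ adjacent to all its nodes and with no
zero-edges. For $j=1,\dots,k$, the algorithm may then get stuck at
$r,x_{2j},x_{2j-1}$ and contract a triangle of cost three. The total cost is
$4k+3k$.
\end{proof}

\end{document}
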